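# Undecidability of the Finite Trahtenbrot–Zykov Problem: Eliminating Loop Hypotheses Using Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a finite graph $L$, is there a finite graph in which the neighbours of every vertex induce a copy of $L$? We show that this question, the finite Trahtenbrot–Zykov problem, is undecidable and $\Sigma^0_1$-complete. This holds even for connected bipartite outerplanar graphs $L$ of maximum degree $10$. The proof describes periodic tilings by loop hypotheses and eliminates these by attaching vertices whose neighbourhoods are the loops. A secret-sharing step makes the frequencies of the tiles independent of the tiling, so that a single neighbourhood suffices.

We also show that the problem is decidable for forests, but undecidable when each component of $L$ may contain one cycle.

## 1. Introduction

The *link* of a vertex in a graph is the subgraph induced by its neighbours. A graph is *locally $L$* if all its links are isomorphic to $L$. In 1963, Zykov [15] asked for which finite graphs $L$ a locally $L$ graph exists, and for which a finite one exists. These questions are known as the *Trahtenbrot–Zykov problem*. We call them the *link problem* and the *finite link problem*.

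Bulitko [7] proved in 1973 that the link problem is undecidable. The finite link problem has been solved for particular families, including unions of paths [5], small trees [2], and graphs of small order [12]. As far as we know, its decidability has remained open (cf. [6]).

The additional difficulty in the finite case is counting. Tiling constraints are easily expressed by a list of permitted links, and one can try to replace the list by its disjoint union. A finite graph must then use the members of the list in exactly prescribed proportions. However, a periodic tiling that encodes a halting computation uses its tiles in proportions that depend on the unknown computation.

### Contributions

We show that the finite link problem is $\Sigma^0_1$-complete (Theorem 6.2). This holds on each of the following classes of bipartite outerplanar graphs of maximum degree $10$:

- connected graphs whose cycles are pairwise vertex-disjoint;
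- *pseudoforests*, that is, graphs with at most one cycle in each component.

Moreover, no algorithm separates the graphs $L$ having a finite locally $L$ graph from those having no locally $L$ graph at all. The finite link problem also remains undecidable when a locally $L$ graph is promised to exist (Corollary 6.3). In contrast, it is decidable for forests (Theorem 7.2).

The reduction from the periodic domino problem has three steps. We first construct tiles whose frequencies can be fixed in advance. We then express the grid structure by links. Finally, we merge all the links into one.

### Related Work

**Prescribed links.** Winkler [14] proved undecidability results for finite *sets* of prescribed neighbourhoods. Identifying vertices in order to take disjoint unions of links is a classical device; see [5, 7]. Our account of this older literature has not been rechecked against the original papers, and no proof below depends on it.

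**Hypothesis elimination.** Our starting point is Nakamura's hypothesis elimination using loops [13]. Building on Goldblatt and Jackson [10], he describes periodic grids by deterministic actions and *loop hypotheses*, which say that certain words lead from every point back to itself. He removes these hypotheses by attaching their loops to each vertex of a witness graph. Determinism then identifies the attached loops with the actual grid paths. We follow this plan in a setting with neither terms nor edge labels. Each loop is attached as the link of an auxiliary vertex, and determinism comes from the unique continuation of a path along a cycle.

**Secret sharing.** To fix the frequencies, we use additive secret sharing and a membership test masked by a common random permutation. The test is in the style of the private simultaneous message protocols of Feige, Kilian, and Naor [9].

### Organization

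Section 2 gives definitions. Section 3 constructs the tiles. Section 4 eliminates the loop hypotheses, and Section 5 reduces the number of links to one. Section 6 derives the undecidability results. Section 7 treats forests, and Section 8 concludes.

## 2. Preliminaries

### 2.1. Graphs and Links

Graphs are non-empty, undirected, and simple. We write $\mathrm{lk}(x)$ for the link of $x$. The *thickness* of an edge $xy$ is the number of triangles containing it. It equals both the degree of $y$ in $\mathrm{lk}(x)$ and the degree of $x$ in $\mathrm{lk}(y)$.

**Proposition 2.1.** *Let a group $K$ act on a locally $L$ graph $G$ by automorphisms. Suppose that every non-identity element moves every vertex to distance at least $4$. Then the quotient graph is locally $L$.*

*Proof.* The projection maps the closed neighbourhood of $x$ bijectively onto that of its image. Suppose that two neighbours $y,z$ of $x$ have adjacent images. Then $y$ is adjacent to $gz$ for some $g\in K$. As $z,x,y,gz$ is a walk of length $3$, we have $g=1$. ∎

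We use the residual finiteness of free groups in two standard forms:

- For every $m$, a free group of finite rank has a normal subgroup of finite index containing no non-identity element of length at most $m$.
- Every finite multigraph has finite covers of arbitrarily large girth.

### 2.2. Domino Problems

Let $e_1=(1,0)$ and $e_2=(0,1)$. A *domino system* $\mathcal D=\langle C,H,V\rangle$ consists of a finite set $C$ of colours and relations $H,V\subseteq C^2$. A *tiling* is a map $\tau\colon\mathbb Z^2\to C$ such that $(\tau(z),\tau(z+e_1))\in H$ and $(\tau(z),\tau(z+e_2))\in V$ for all $z$. A map on $\mathbb Z^2$ is *periodic* if it is invariant under $m\mathbb Z^2$ for some $m\ge1$.

**Proposition 2.2** ([1, 11]; see also [4, Theorem 3.1.7]). *Having a tiling is $\Pi^0_1$-complete, and having a periodic tiling is $\Sigma^0_1$-complete. The systems with no tiling and those with a periodic tiling are recursively inseparable. In particular, some system has a tiling but no periodic tiling.*

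### 2.3. Loop Hypotheses for Grids

Let $\mathsf E,\mathsf N,\mathsf W,\mathsf S$ be the four directions, and let $\delta^{-1}$ be the direction opposite to $\delta$. A *Wang tile* $t$ assigns a value $t(\delta)$ to each direction. For a finite set $T$ of Wang tiles, a *$T$-tiling* of the plane or of a torus places a tile on every square so that adjacent tiles have equal values on their common side.

A *grid model* of $T$ is a non-empty set $X$ with four maps $x\mapsto x\delta$ on $X$ and a map $\theta\colon X\to T$, such that, for all $x$ and $\delta$,

$$x\delta\delta^{-1}=x, \tag{2-loop}$$

$$x\,\mathsf{ENWS}=x, \tag{4-loop}$$

$$\theta(x)(\delta)=\theta(x\delta)(\delta^{-1}). \tag{match}$$

The first two conditions are the *loop hypotheses*.

**Proposition 2.3** (cf. [13, Section 3]). *If $T$ has a grid model, then the plane has a $T$-tiling. If the model is finite, the tiling can be chosen periodic.*

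*Proof.* By the loop hypotheses, $\mathsf E$ and $\mathsf N$ are commuting permutations. For any $x\in X$, the map $(i,j)\mapsto\theta(x\mathsf E^i\mathsf N^j)$ is a $T$-tiling. If $X$ is finite, both permutations have finite order. ∎

## 3. Encoding of Periodic Tilings with Fixed Frequencies

A *tiled surface* is a non-empty disjoint union of $T$-tiled planes and $T$-tiled tori $\mathbb Z_m^2$ with $m\ge4$. Let $\mathbf t=(t_1,\dots,t_k)$ be a list of tiles, possibly with repetitions. A tiled surface is *balanced* for $\mathbf t$ if its squares can be partitioned into *packs*, each consisting of $k$ squares carrying $t_1,\dots,t_k$, respectively.

Fix a domino system $\mathcal D=\langle C,H,V\rangle$, and let

$$R=\{(c,c',c'')\in C^3\mid (c',c)\in H,\ (c'',c)\in V\}.$$

We may assume $R\neq\emptyset$. Indeed, we can add three new colours $c,c',c''$ with only the pairs $(c',c)\in H$ and $(c'',c)\in V$. None of them can occur in a tiling.

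Identify $C$ with a cyclic group. For a map $a\colon\mathbb Z^2\to C$, write

$$\vec a(z)=(a(z),\,a(z-e_1),\,a(z-e_2)).$$

Thus $\tau$ is a tiling iff $\vec\tau(z)\in R$ for all $z$. Let $\Pi$ be the group of all permutations of the set $C^3$, and let

$$\mathcal P=\{(U,u)\mid U\subseteq C^3,\ |U|=|R|,\ u\in U\}.$$

The group $\Pi$ acts transitively on $\mathcal P$.

We will write $\tau=a+b$ and test $\vec\tau(z)\in R$ in the equivalent form $\pi(\vec b(z))\in\pi(R-\vec a(z))$, where $\pi\in\Pi$. The test is distributed over a $2\times2$ block of tiles, so that no single tile reveals anything about $\tau$.

**Definition 3.1.** The tile set $T_{\mathcal D}$ is the union of the four sets below. The parameters range over $a,a',a'',b,b',b''\in C$, $\pi\in\Pi$, and $(U,u)\in\mathcal P$. The numbers $1,\dots,8$ are tags.

| Set | Parameters | $\mathsf W$ | $\mathsf E$ | $\mathsf S$ | $\mathsf N$ |
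|---|---|---|---|---|---|
| $T_{00}$ | $a,a',a'',\pi$ | $(1,a')$ | $(2,a,\pi(R-(a,a',a'')))$ | $(3,a'')$ | $(4,a,\pi)$ |
| $T_{10}$ | $a,b'',U,u$ | $(2,a,U)$ | $(1,a)$ | $(5,b'')$ | $(6,b'',u)$ |
| $T_{01}$ | $a,b',\pi$ | $(7,b')$ | $(8,b',\pi)$ | $(4,a,\pi)$ | $(3,a)$ |
| $T_{11}$ | $b,b',b'',\pi$ | $(8,b',\pi)$ | $(7,b)$ | $(6,b'',\pi(b,b',b''))$ | $(5,b)$ |

Let $M=\prod_{p\in\{0,1\}^2}|T_p|$. The list $\mathbf t_{\mathcal D}$ contains each tile of $T_p$ exactly $2M/|T_p|$ times.

Note that every tile determines its parameters and occurs in $\mathbf t_{\mathcal D}$ a positive even number of times.

**Lemma 3.2.** *If the plane has a $T_{\mathcal D}$-tiling, then $\mathcal D$ has a tiling. If the former is periodic, the latter can be chosen periodic.*

*Proof.* By the tags, after a translation the tile at $2z+p$ belongs to $T_p$, for all $z\in\mathbb Z^2$ and $p\in\{0,1\}^2$. Let $a(z)$ and $\pi_z$ be the parameters $a$ and $\pi$ of the tile at $2z$. Let $b(z)$ be the parameter $b$ of the tile at $2z+(1,1)$.

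The tiles of $T_{10}$ and $T_{01}$ pass $a(z)$ and $b(z)$ to the next blocks to the east and north. The tile of $T_{01}$ also passes $\pi_z$ within its block. Hence the tile at $2z$ has parameters $(\vec a(z),\pi_z)$, and the tile at $2z+(1,1)$ has parameters $(\vec b(z),\pi_z)$. The tile at $2z+(1,0)$ therefore has

$$U=\pi_z(R-\vec a(z)),\qquad u=\pi_z(\vec b(z)).$$

Since $u\in U$, we have $\vec a(z)+\vec b(z)\in R$. Thus $a+b$ is a tiling, and it is periodic if the given tiling is. ∎

**Lemma 3.3.** *If $\mathcal D$ has a tiling, then some tiled surface is balanced for $\mathbf t_{\mathcal D}$. If $\mathcal D$ has a periodic tiling, this surface can be chosen finite.*

*Proof.* **(Periodic case)** Regard the tiling $\tau$ as a map on $Q=\mathbb Z_m^2$, where $m\ge2$. Let $\Omega=C^Q\times\Pi^Q$. For $\omega=(a,(\pi_z)_z)\in\Omega$, put $b=\tau-a$. Tile $\mathbb Z_{2m}^2$ by placing at $2z+p$ the tile of $T_p$ with the following parameters:

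$$
\begin{aligned}
p=00:&\quad \vec a(z),\ \pi_z;\\
p=10:&\quad a(z),\ b(z-e_2),\ \pi_z(R-\vec a(z)),\ \pi_z(\vec b(z));\\
p=01:&\quad a(z),\ b(z-e_1),\ \pi_z;\\
p=11:&\quad \vec b(z),\ \pi_z.
\end{aligned}
$$

As $\vec\tau(z)\in R$, we have $(R-\vec a(z),\vec b(z))\in\mathcal P$. So these tiles exist, and they match by Definition 3.1.

Fix $z$ and choose $\omega$ uniformly at random. We claim that the tile at $2z+p$ is uniformly distributed on $T_p$. The points $z$, $z-e_1$, and $z-e_2$ are distinct. Hence, in each of the four lines above, the parameters in $C$ depend on the values of $a$ at distinct points. They are therefore independent and uniform, and they are independent of $\pi_z$. This proves the claim for $p\ne10$. For $p=10$, condition on $a$. The last two parameters are then the image of a fixed element of $\mathcal P$ under a uniform element of $\Pi$. By transitivity they are uniform on $\mathcal P$, whatever $a$ is.

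Take the disjoint union of the tiled tori over all $\omega\in\Omega$. By the claim, each tile of $T_p$ occurs in it exactly $m^2|\Omega|/|T_p|$ times. Hence $2M$ copies of this union can be partitioned into $m^2|\Omega|$ packs.

**(General case)** Use the same construction with $Q=\mathbb Z^2$. The tile at $2z+p$ depends on finitely many coordinates of $\omega$, so the same argument shows that every tile occurs for some $\omega$. For each tile, take countably infinitely many copies of a tiled plane containing it. Every tile now occurs countably infinitely often, so the squares can be partitioned into packs. ∎

## 4. Eliminating Loop Hypotheses Using Links

Fix a finite set $T$ of Wang tiles. We give a condition on $L$ under which every locally $L$ graph yields a grid model of $T$.

### 4.1. Encoding Tiles and Loops by Cycles

Encode the values of the tiles injectively by bit strings $\mathrm{code}(\cdot)$ of a common length. Write $\overline w$ for the bitwise complement of $w$. The *side words* of $t\in T$ are

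$$
\begin{aligned}
w_{t,\mathsf E}&=000\,\mathrm{code}(t(\mathsf E))\,01,&
w_{t,\mathsf W}&=\overline{000\,\mathrm{code}(t(\mathsf W))\,01},\\
w_{t,\mathsf N}&=001\,\mathrm{code}(t(\mathsf N))\,01,&
w_{t,\mathsf S}&=\overline{001\,\mathrm{code}(t(\mathsf S))\,01}.
\end{aligned}
$$

Let $\ell\ge5$ be their common length.

**Proposition 4.1.** *The word $\overline{w_{t,\delta}}$ is not the reversal of any side word. Moreover, $\overline{w_{t,\delta}}=w_{t',\delta'}$ iff $\delta'=\delta^{-1}$ and $t(\delta)=t'(\delta')$.*

*Proof.* Side words and their complements begin with two equal bits and end with two different bits. This gives the first assertion. The first three bits determine the direction, and complementation exchanges opposite directions. This gives the second. ∎

We use five *labels*: $\mathsf r$ (rim), $\mathsf s$ (separator), $\mathsf c$ (corner), and the bits $0,1$. Each label $\alpha$ is assigned two numbers.

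| $\alpha$ | $\mathsf r$ | $\mathsf s$ | $\mathsf c$ | $0$ | $1$ |
|---|---|---|---|---|---|
| $d(\alpha)$ | 6 | 7 | 8 | 9 | 10 |
| $f(\alpha)$ | 2 | 3 | 3 | 4 | 4 |

**Definition 4.2.** The *tile cycle* $Z_t$ is the boundary of a square with each side subdivided into $2\ell$ edges. Its four corners are labelled $\mathsf c$. If $w_{t,\delta}=w_1\cdots w_\ell$, the inner vertices of side $\delta$ are labelled

$$w_1,\mathsf s,w_2,\mathsf s,\dots,\mathsf s,w_\ell.$$

Sides are always read from left to right or from bottom to top.

The *loop cycles* are the vertex-labelled cycles

$$Z_{01}=(\mathsf r,0,\mathsf r,1),\qquad Z_{\mathsf s}=(\mathsf r,\mathsf s,\mathsf r,\mathsf s),\qquad Z_{\mathsf c}=(\mathsf r,\mathsf c,\mathsf r,\mathsf c,\mathsf r,\mathsf c,\mathsf r,\mathsf c).$$

The first two loop cycles will replace (2-loop), and the third will replace (4-loop). In every tile cycle and loop cycle, adjacent labels have different values of $f$.

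A vertex of a graph $L$ is *heavy* if its degree is at least $6$, and *light* otherwise. A vertex of degree $d(\alpha)$ is given the label $\alpha$.

**Definition 4.3.** A finite graph $L$ of maximum degree at most $10$ is *admissible* for $T$ if:

1. the heavy vertices induce a disjoint union of tile cycles and loop cycles, including at least one tile cycle;
2. every light neighbour of a vertex labelled $\alpha$ has degree $f(\alpha)$.

### 4.2. Recovering the Hypotheses

**Theorem 4.4.** *Let $L$ be admissible for $T$, and let $G$ be locally $L$. Then $T$ has a grid model, which is finite if $G$ is finite.*

*Proof.* Call an edge of $G$ *heavy* if its thickness is at least $6$. Label it $\alpha$ if its thickness is $d(\alpha)$.

**Claim 4.5.** *If two edges of a triangle are heavy, then so is the third.*

*Claim proof.* Let $xy$ and $xz$ be the two edges, with labels $\alpha$ and $\beta$. Then $y$ and $z$ are adjacent on a tile cycle or loop cycle in $\mathrm{lk}(x)$, so $f(\alpha)\ne f(\beta)$. Suppose that $yz$ is not heavy. Condition 2 applied in $\mathrm{lk}(y)$ shows that its thickness is $f(\alpha)$. Applied in $\mathrm{lk}(z)$, it shows that its thickness is $f(\beta)$, a contradiction. ◁

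Define an edge-labelled graph $G^*$ as follows. Its vertices are the pairs $(x,Z)$, where $Z$ is a cycle of heavy vertices in $\mathrm{lk}(x)$. Join $(x,Z)$ and $(y,Z')$ when $y\in Z$ and $x\in Z'$, and give this edge the label of $xy$.

Each $y\in Z$ gives exactly one neighbour $(y,Z^y)$ of $(x,Z)$. If $y,z\in Z$ are adjacent, then Claim 4.5 gives $z\in Z^y$ and $y\in Z^z$, so the corresponding neighbours are adjacent in $G^*$. Conversely, adjacency in $G^*$ implies adjacency in $G$. Hence the link of $(x,Z)$ in $G^*$ is $Z$, where each neighbour carries the label of the edge leading to it. In particular, every edge of $G^*$ lies in exactly two triangles.

From now on we work in $G^*$. Call a vertex a *centre* if its link is a tile cycle. A centre has no incident edge labelled $\mathsf r$. Around any other vertex, every second edge is labelled $\mathsf r$.

Let $X$ be the set of centres. It is non-empty, and it is finite if $G$ is. For each $x\in X$, fix a tile $\theta(x)$ and an identification of $\mathrm{lk}(x)$ with $Z_{\theta(x)}$. We can then speak of the sides and corners of $x$.

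**Claim 4.6.** *Let $y$ be a neighbour of a centre $x$. Its link is $Z_{01}$, $Z_{\mathsf s}$, or $Z_{\mathsf c}$, according as $xy$ is labelled by a bit, $\mathsf s$, or $\mathsf c$.*

*Claim proof.* Consider an edge $vv'$ of $\mathrm{lk}(x)$. In a tile cycle, bits alternate with labels in $\{\mathsf s,\mathsf c\}$. So we may assume that $xv$ is labelled by a bit and $xv'$ is not.

If $vv'$ were not labelled $\mathsf r$, both $v$ and $v'$ would be centres. The label of $vv'$ would then be a non-bit as seen from $v$, and a bit as seen from $v'$. Thus every edge of $\mathrm{lk}(x)$ is labelled $\mathsf r$. Consequently $y$ is not a centre, and the label of $xy$ determines its loop cycle. ◁

**Claim 4.7.** *Let $v_0,\dots,v_{2\ell}$ be side $\delta$ of a centre $x$. There is a unique centre $y\ne x$ adjacent to all the $v_i$. Its side $\delta^{-1}$ is $v_0,\dots,v_{2\ell}$, in the same order, and $\theta(x)(\delta)=\theta(y)(\delta^{-1})$.*

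*Claim proof.* For $0<i<2\ell$, the link of $v_i$ is a $4$-cycle containing the path $v_{i-1},x,v_{i+1}$. Let $y_i$ be its fourth vertex. The edge $v_iv_{i+1}$ lies in only two triangles, so consecutive $y_i$ coincide. Their common value $y$ is the only vertex other than $x$ adjacent to all the $v_i$.

By Claim 4.6, for odd $i$ the edges $xv_i$ and $yv_i$ carry complementary bits. For even $i$ with $0<i<2\ell$, both carry $\mathsf s$. In particular, neither of the consecutive edges $yv_1,yv_2$ is labelled $\mathsf r$, so $y$ is a centre. As $v_0$ and $v_{2\ell}$ have link $Z_{\mathsf c}$, the edges $yv_0$ and $yv_{2\ell}$ are labelled $\mathsf c$.

Thus $v_0,\dots,v_{2\ell}$ is a side of $y$, read forwards or backwards, and its bits as seen from $y$ spell $\overline{w_{\theta(x),\delta}}$. Proposition 4.1 gives the remaining assertions. ◁

Define $x\delta$ to be the centre $y$ of Claim 4.7. That claim gives (match), and its uniqueness assertion gives (2-loop).

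For (4-loop), let

$$x_0=x,\quad x_1=x_0\mathsf E,\quad x_2=x_1\mathsf N,\quad x_3=x_2\mathsf W,\quad x_4=x_3\mathsf S,$$

and let $v$ be the north-east corner of $x_0$. Shared sides are read in the same order from both centres. Hence $v$ is the north-west corner of $x_1$, the south-west corner of $x_2$, the south-east corner of $x_3$, and the north-east corner of $x_4$.

Let $u_i$ be the neighbour of $v$ on the side crossed from $x_i$ to $x_{i+1}$. Then

$$x_0,u_0,x_1,u_1,x_2,u_2,x_3,u_3,x_4$$

is a walk of length $8$ in $\mathrm{lk}(v)$. It never backtracks, because $x_i\ne x_{i+1}$ and because $u_{i-1},u_i$ are inner vertices of different sides of $x_i$. Since $\mathrm{lk}(v)$ is an $8$-cycle, we obtain $x_4=x_0$. ∎

## 5. Reducing to One Link

Fix a non-empty list $\mathbf t=(t_1,\dots,t_k)$ over $T$ in which every tile occurs an even number of times. We construct two admissible graphs from $\mathbf t$, and realize them as links using any balanced surface.

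### 5.1. The Links Belonging to a Tile

For a tiled surface $\mathcal S$, construct a graph $G_{\mathcal S}$ in four steps.

1. Draw $\mathcal S$ as a square grid, and subdivide each side into $2\ell$ *rim edges*, labelled $\mathsf r$.
2. In each square carrying a tile $t$, add a centre. Join it to every boundary vertex by a *spoke*, labelled as that vertex is in $Z_t$.
3. For each rim edge or spoke $xy$ with label $\alpha$, add $d(\alpha)-2$ new vertices adjacent to $x$ and $y$. Call them *fins*.
4. For each such fin $z$, add $f(\alpha)-1$ new vertices adjacent to $x$ and $z$, and another $f(\alpha)-1$ adjacent to $y$ and $z$. Call them *ears*.

After step 2, the link of a centre is $Z_t$, and the link of a grid corner is $Z_{\mathsf c}$. The link of an inner vertex of a side is $Z_{01}$ or $Z_{\mathsf s}$, by Proposition 4.1.

Steps 3 and 4 attach trees to these cycles. A cycle vertex labelled $\alpha$ receives $d(\alpha)-2$ children, each carrying $f(\alpha)-1$ leaves. The link of a fin consists of two adjacent vertices, each carrying $f(\alpha)-1$ leaves. The link of an ear is a single edge.

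We say that a square *owns* the following vertices:

- its centre and its south-west corner;
- the inner vertices of its south and west sides;
- the fins and ears over its spokes and over the rim edges of its south and west sides.

Every vertex has exactly one owner.

Each owned vertex $v$ is joined by an edge of thickness $1$ to a vertex with the same owner. If $v$ is an ear, its fin is such a vertex. Otherwise, an adjacent owned ear is. Choose one such vertex $p(v)$ by a fixed rule depending only on the owner's tile. Mark $p(v)$ as the *port* of $\mathrm{lk}(v)$, and mark $v$ as a *co-port* of $\mathrm{lk}(p(v))$. Every link has exactly one port, and all ports and co-ports are leaves.

By the description above, the marked links of the vertices owned by a square depend only on its tile $t$. Let $\Lambda_t$ be their disjoint union. This description defines $\Lambda_t$ computably from $t$, whether or not $t$ occurs in any tiling.

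**Definition 5.1.** Let

$$L^\circ_{\mathbf t}=\Lambda_{t_1}\sqcup\dots\sqcup\Lambda_{t_k}.$$

Fix a cyclic order on its components. The graph $L_{\mathbf t}$ is obtained from $L^\circ_{\mathbf t}$ by joining the ports into a cycle in this order and attaching two new leaves to every co-port.

**Proposition 5.2.** *Both $L^\circ_{\mathbf t}$ and $L_{\mathbf t}$ are admissible for $T$, bipartite, outerplanar, and of maximum degree $10$. The first is a pseudoforest. The second is connected, and its cycles are pairwise vertex-disjoint.*

*Proof.* For $L^\circ_{\mathbf t}$, this follows from the description of the links. Its cycles have lengths $4$, $8$, and $8\ell$.

In passing to $L_{\mathbf t}$, only leaves change their degrees, and these become at most $5$. No leaf is adjacent to a heavy vertex, since $f(\alpha)\ge2$. So admissibility is preserved. The only new cycle is the cycle of ports, which meets each old component in one leaf. Its length is at least $4$, and is even by the assumption on $\mathbf t$. Finally, a graph with pairwise vertex-disjoint cycles is outerplanar. ∎

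### 5.2. Merging the Vertices of a Pack

**Lemma 5.3.** *If a tiled surface $\mathcal S$ is balanced for $\mathbf t$, then there are a locally $L^\circ_{\mathbf t}$ graph and a locally $L_{\mathbf t}$ graph. If $\mathcal S$ is finite, both can be chosen finite.*

*Proof.* Fix a partition into packs. For a vertex $v$ of $G_{\mathcal S}$, let $[v]$ be the set of all vertices owned by squares in the same pack as the owner of $v$. The members of each class $[v]$ correspond bijectively to the components of $L^\circ_{\mathbf t}$, and their marked links are these components.

**(For $L^\circ_{\mathbf t}$)** Let $F$ be the free group with a generator $g_v$ for each vertex $v$ of $G_{\mathcal S}$. We define a graph $G^\circ$ on the pairs $([v],\gamma)$, where $\gamma\in F$. For each $\gamma\in F$, place a copy $G_\gamma$ of $G_{\mathcal S}$ by the map

$$v\longmapsto([v],\gamma g_v).$$

Let $G^\circ$ be the union of these copies. A vertex $(A,\eta)$ is the image of each $v\in A$ in exactly one copy, namely the copy with $\gamma=\eta g_v^{-1}$.

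Consider the bipartite *incidence multigraph*, which has an edge from $G_\gamma$ to $([v],\gamma g_v)$ for each pair $(\gamma,v)$. It is a forest. Indeed, a cycle would give an equation

$$g_{v_1}g_{v_1'}^{-1}\cdots g_{v_j}g_{v_j'}^{-1}=1$$

with $j\ge1$, $v_i\ne v_i'$, and $v_i'\ne v_{i+1}$. The left-hand side is a non-empty reduced word, which is impossible.

Consequently, each copy is embedded, two copies share at most one vertex, and every triangle lies in one copy. The link of $(A,\eta)$ is therefore the disjoint union of the links of the members of $A$. Hence $G^\circ$ is locally $L^\circ_{\mathbf t}$.

**(For $L_{\mathbf t}$)** For every vertex $x$ of $G^\circ$, join the ports of its link into a cycle, in the order of Definition 5.1. Call these edges the *connectors at $x$*, and let $G$ be the resulting graph.

Deleting $x$ splits its component of the incidence forest into *branches*, one for each copy through $x$. The ports of $x$ lie in distinct branches. An edge of $G^\circ$ cannot join different branches. Nor can a connector at $y\ne x$, because its ends are neighbours of $y$ in $G^\circ$. Thus the only edges between different branches are the connectors at $x$. In particular, each connector is a new edge and belongs to a unique $x$.

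Every triangle containing a connector at $x$ has $x$ as its third vertex. Otherwise, the third vertex lies in a different branch from at least one of the other two, and so it is also a port of $x$. The three ports would then form a triangle in a cycle of length at least $4$.

It follows that adding the connectors changes the link of $x$ in exactly two ways.

1. The only new edges between old neighbours of $x$ are the connectors at $x$. They form the cycle of ports.
2. For each old neighbour $y$ having $x$ as a port, the two connectors at $y$ incident with $x$ give two new neighbours of $x$. In $\mathrm{lk}(x)$, each of them is adjacent only to $y$.

The vertices $y$ in the second item are precisely the co-ports of $\mathrm{lk}(x)$. Hence $G$ is locally $L_{\mathbf t}$.

**(Finiteness)** Suppose that $\mathcal S$ is finite. Then $F$ has finite rank. Choose a normal subgroup $K$ of finite index containing no non-identity element of length at most $12$. It acts on $G^\circ$ and $G$ by left multiplication on the second coordinate.

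Along an edge of $G^\circ$, this coordinate is multiplied on the right by a word of length $2$. Along a connector, it is multiplied by a word of length at most $4$. Thus, if $g\in K$ moves $(A,\eta)$ to distance at most $3$, then $\eta^{-1}g\eta\in K$ has length at most $12$, and so $g=1$. By Proposition 2.1, the finite quotients of $G^\circ$ and $G$ by $K$ have the required links. ∎

## 6. Undecidability of the Finite Link Problem

**Lemma 6.1.** *Let $\mathcal D$ be a domino system, let $\mathbf t=\mathbf t_{\mathcal D}$, and let $L\in\{L^\circ_{\mathbf t},L_{\mathbf t}\}$. Then:*

$$
\begin{aligned}
\mathcal D\text{ has a tiling}&\iff\text{some graph is locally }L,\\
\mathcal D\text{ has a periodic tiling}&\iff\text{some finite graph is locally }L.
\end{aligned}
$$

*Proof.* **($\Rightarrow$)** By Lemmas 3.3 and 5.3.

**($\Leftarrow$)** By Proposition 5.2 and Theorem 4.4, a locally $L$ graph yields a grid model of $T_{\mathcal D}$, finite if the graph is finite. Apply Proposition 2.3 and Lemma 3.2. ∎

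**Theorem 6.2.** *The finite link problem is $\Sigma^0_1$-complete, and the link problem is $\Pi^0_1$-complete. Both statements hold on each of the following classes of bipartite outerplanar graphs of maximum degree $10$:*

1. *connected graphs whose cycles are pairwise vertex-disjoint;*
2. *pseudoforests.*

*Proof.* **(Upper bounds)** For the finite link problem, enumerate the finite graphs. For the link problem, being locally $L$ is expressible by a first-order sentence, and first-order satisfiability is in $\Pi^0_1$.

**(Hardness)** Both graphs in Lemma 6.1 are computable from $\mathcal D$. Apply Propositions 2.2 and 5.2. ∎

**Corollary 6.3.** *The following hold on either class of Theorem 6.2.*

1. *The graphs $L$ with a finite locally $L$ graph and those with no locally $L$ graph are recursively inseparable.*
2. *The finite link problem is undecidable under the promise that a locally $L$ graph exists.*
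3. *The order of a smallest finite locally $L$ graph, when there is one, has no computable upper bound in terms of the order of $L$.*

*Proof.* **(For 1)** By Proposition 2.2 and Lemma 6.1.

**(For 2)** Fix a system $\mathcal D_0$ with a tiling but no periodic tiling. The disjoint union of $\mathcal D$ and $\mathcal D_0$ always has a tiling. Each of its tilings uses colours from only one summand, so it has a periodic tiling iff $\mathcal D$ does. Apply Lemma 6.1 to this union.

**(For 3)** Such a bound would decide the finite link problem by exhaustive enumeration. ∎

## 7. On a Decidable Fragment: Forests

We now show that cycles in $L$ are necessary for undecidability. We use a standard counting argument for tree-shaped neighbourhoods (cf. [3, 8]), whose proof we include.

**Lemma 7.1.** *Let $m\ge1$, and let $\mathcal B$ be a finite set of finite vertex-coloured rooted trees of depth at most $m$. It is decidable, given $m$ and $\mathcal B$, whether some finite coloured graph of girth greater than $2m+1$ has all its balls of radius $m$ in $\mathcal B$, up to isomorphism.*

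*Proof.* Let $B\in\mathcal B$ have root $o$, and let $u$ be a child of $o$. Delete the edge $ou$, and truncate the resulting trees, rooted at $o$ and $u$, at depth $m-1$. Call the ordered pair of their isomorphism classes the *type* of $u$. Let $e_B(\sigma,\sigma')$ be the number of children of type $(\sigma,\sigma')$.

We show that the required graph exists iff the linear system

$$\sum_B n_B\,e_B(\sigma,\sigma')=\sum_B n_B\,e_B(\sigma',\sigma)\qquad\text{for all }\sigma,\sigma'$$

has a non-zero, non-negative rational solution. This is decidable by linear programming.

**($\Rightarrow$)** Let $n_B$ count the vertices with ball $B$. Reversing oriented edges gives the equations.

**($\Leftarrow$)** Scale the solution to even integers. For each $B$, create $n_B$ vertices with the colour of its root and one half-edge for each child. Pair the half-edges of type $(\sigma,\sigma')$ with those of type $(\sigma',\sigma)$. This gives a finite multigraph.

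For $j\le m-1$, the non-backtracking unfolding of depth $j$ beyond a half-edge of type $(\sigma,\sigma')$ is $\sigma'$ truncated at depth $j$. This follows by induction on $j$. The partner half-edge has first component $\sigma'$, which records both the colour of its vertex and the truncated second components of the other half-edges there.

Thus the unfolding of depth $m$ at every vertex is its assigned tree. Take a finite cover of girth greater than $2m+1$. ∎

**Theorem 7.2.** *The finite link problem is decidable for forests.*

*Proof.* Let $L$ be a forest with $n$ vertices. Put $\rho=2^n$, $m=2\rho$, and $J=\{1,\dots,(n+1)^m\}$.

A *skeleton* is a finite graph $Y$ of maximum degree at most $n$ in which each vertex $x$ has a name $\nu(x)\in J$ and a set $A(x)\subseteq J$. Write $x\to y$ if

$$0<\mathrm{dist}_Y(x,y)\le\rho\quad\text{and}\quad\nu(y)\in A(x).$$

The skeleton is *correct at $x$* if $x\to y$ implies $y\to x$, and the relation $\to$ induces a copy of $L$ on $\{y\mid x\to y\}$. This condition depends only on the ball of radius $m$ around $x$.

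An everywhere correct skeleton defines a finite locally $L$ graph. By Lemma 7.1, we can decide whether such a skeleton of girth greater than $2m+1$ exists. It remains to construct one from a finite connected locally $L$ graph $G$.

Let $\Delta$ be the $2$-complex obtained by filling the triangles of $G$. We collapse it in rounds. In each round, consider all remaining triangles having an edge contained in no other remaining triangle. Delete each of these triangles together with one such edge.

At any vertex, the remaining triangles correspond to the edges of a subforest of its link. If this subforest has an edge, it has a leaf, so it loses an edge in the next round. Hence no triangle remains after $n$ rounds. The remaining spanning graph $Y$ is a deformation retract of $\Delta$.

Each deleted edge is homotopic to the path along the other two sides of its triangle, and both of those sides survive that round. Thus every edge of $G$ is homotopic, with its endpoints fixed, to a walk of length at most $\rho$ in $Y$.

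Take a finite cover $Y'$ of $Y$ of girth greater than $2m+1$. Since $Y$ is a deformation retract of $\Delta$, this cover extends to a cover of $\Delta$. Let $G'$ be the graph of vertices and edges of the extended cover. Every triangle of $G'$ projects to a filled triangle and is therefore filled. So $G'$ is locally $L$. By lifting the homotopies, adjacent vertices of $G'$ are at distance at most $\rho$ in $Y'$.

Choose names greedily so that distinct vertices at distance at most $m$ in $Y'$ have different names. This is possible because a ball of radius $m$ has at most $|J|$ vertices. Let $A(x)$ be the set of names of the neighbours of $x$ in $G'$. Then $\to$ is the adjacency relation of $G'$, so $Y'$ is everywhere correct. ∎

## 8. Conclusion and Future Directions

No algorithm determines which finite graphs occur as the common link of all vertices of a finite graph. The table summarizes our results.

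| Class of $L$ | Finite link problem |
|---|---|
| Forests | decidable (Theorem 7.2) |
| Bipartite pseudoforests of maximum degree $10$ | $\Sigma^0_1$-complete (Theorem 6.2) |
| Connected bipartite outerplanar graphs of maximum degree $10$ | $\Sigma^0_1$-complete (Theorem 6.2) |

We have not optimized the degree bound. Also, our connected graphs contain many cycles. This leaves the following question.

**Open Question.** Is the finite link problem decidable for graphs of maximum degree $3$, or for connected graphs with exactly one cycle?
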